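\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Mc}{\mathscr M}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title{Minimax estimation of Laplace--Beltrami eigenfunctions\\ from points sampled on an unknown submanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We observe $n$ independent points on an unknown compact $d$-dimensional submanifold of class $C^\alpha$, $\alpha\ge3$, drawn from an unknown Lipschitz density. The goal is to estimate the eigenfunction attached to a simple eigenvalue of the Laplace--Beltrami operator. For $d\ge3$ we prove that the minimax risk has exact order $n^{-(\alpha+1)/d}$ in $L^2$ and $(\log n/n)^{(\alpha+1)/d}$ in supremum norm. For surfaces the same rates hold up to a factor $\sqrt{\log n}$. Eigenfunctions can therefore be estimated one order faster than the manifold that carries them.
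\end{abstract}

\section{Introduction}

Laplacian eigenmaps \cite{BN} and diffusion maps \cite{CL} describe a point cloud through the first eigenvectors of a graph Laplacian. When the points lie on a submanifold and the graph is suitably normalized, these vectors approximate the eigenfunctions of the Laplace--Beltrami operator. The eigenfunctions depend on the shape of the manifold and not on the way it was sampled, which makes them natural coordinates for visualization, clustering and regression.

We ask how accurately they can be recovered by any method. The observations are
\begin{equation}\label{model}
X_1,\dots,X_n\overset{\text{i.i.d.}}{\sim}f\,d\mathrm{vol}_M ,
\end{equation}
where the $d$-dimensional submanifold $M\subset\R^D$ and the density $f$ are both unknown. The target is the $k$-th normalized eigenfunction $u_M$ of $M$.

\medskip
\textbf{Related works:}

Most of the literature analyses graph Laplacians. Quantitative spectral convergence was proved in \cite{GGHS} and improved to the rate $n^{-1/(d+4)}$ in \cite{CG}. Uniform bounds were obtained in \cite{CGL,DWW}, and the eigenvector rate $n^{-2/(d+6)}$ in \cite{CW}. Here and in the next paragraph we omit logarithms. Diffusion semigroups and unions of manifolds were recently treated in \cite{CW2,ChL}. These rates do not improve with the smoothness of $M$.

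Minimax results are available for \emph{weighted} operators, whose coefficients involve $f$. Garc\'ia Trillos, Li and Venkatraman \cite{GLV} obtained the rate $n^{-2/(d+4)}$ for eigenpairs in an $H^1$ loss. Chaubet and Divol \cite{CD} obtained the eigenfunction rate $n^{-(s+1)/(2s+d)}$ for an $s$-smooth density on a known manifold of dimension $d\ge3$. In both works the difficulty comes from the density, so their lower bounds do not apply to $u_M$.

Another approach is to reconstruct the manifold and solve the eigenvalue problem on the reconstruction, as in \cite{LZ}. A $C^\alpha$ manifold can be located with accuracy $(\log n/n)^{\alpha/d}$, and this exponent is optimal \cite{KZ,AL}. The eigenfunctions of a good reconstruction inherit the same bound. In the finite element setting, where one may choose the nodes, Bonito, Demlow and Owen \cite{BDO} showed that the geometric error in the eigen\emph{values} can be of higher order. To our knowledge, the minimax rate for $u_M$ in model \eqref{model} was not known, nor whether it could be faster than the rate for $M$.

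\medskip
\textbf{Our contributions:}

We determine this rate for $\alpha\ge3$ and $d\ge3$, without any logarithmic gap. It equals $n^{-(\alpha+1)/d}$ in $L^2$ and $(\log n/n)^{(\alpha+1)/d}$ in supremum norm. The upper bounds hold for an unknown Lipschitz density, and the lower bounds hold even if the density is known to be uniform.

The gain over reconstruction has a simple cause. To first order, the error of the reconstructed eigenfunction is an integral of the normal displacement between the two manifolds, against a kernel of size $|x-y|^{1-d}$. New sample points reveal this displacement exactly, so the integral can be estimated and the error removed. Only the part of the integral below the sample spacing is out of reach, and it is smaller than the displacement by one power of that spacing.

Several ingredients are classical. The first-order term is a Hadamard variation \cite{Hen}. Integrating the residual of an interpolant at random nodes goes back to Bakhvalov \cite{Bak}. We regularize the kernel by running the heat semigroup for a short time. This device is used in \cite{AST} for empirical measures and in \cite{RR} for sup-norm approximation on random geometric graphs. A gain of one derivative for integrated quantities also appears in \cite{Div,CD}, where the unknown function is the density.

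\medskip
\textbf{Outline:} Section \ref{sec:model} introduces the model. Section \ref{sec:results} defines the estimators, states the upper and lower bounds, and presents the perturbation result behind both. They are proved in Section \ref{sec:proofs}. The appendices contain the geometric and analytic lemmas.

\section{Model and notations}\label{sec:model}

Fix integers $2\le d<D$ and $k\ge2$, a real $\alpha\ge3$, and positive numbers $r,L,V,\gamma$. The $C^\alpha$ norm of a map bounds its derivatives up to order $\lceil\alpha\rceil-1$, together with the H\"older seminorm of the last one. In particular $C^3$ means $C^{2,1}$.

Let $\Mc$ be the class of compact connected $d$-dimensional submanifolds $M\subset\R^D$ without boundary such that $\vol(M)\le V$ and the following holds. For each $x\in M$ there is a map $F_x:\{v\in T_xM:|v|<r\}\to N_xM$ with $F_x(0)=0$, $dF_x(0)=0$, $\|F_x\|_{C^\alpha}\le L$ and
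\[
M\cap B(x,r)=\{x+v+F_x(v):|v|<r\}\cap B(x,r).
\]
Here $T_xM$ and $N_xM$ are the tangent and normal spaces, and $B(x,r)$ is the Euclidean ball.

The operator $\Delta=-\operatorname{div}\nabla$ on $M$ has eigenvalues $0=\lambda_1(M)<\lambda_2(M)\le\cdots$. We denote by $\Mc_k$ the set of $M\in\Mc$ with
\[
\lambda_k(M)-\lambda_{k-1}(M)\ge\gamma\quad\text{and}\quad\lambda_{k+1}(M)-\lambda_k(M)\ge\gamma .
\]
The eigenfunction $u_M$ associated with $\lambda_k(M)$ is normalized by $\int_Mu_M^2=1$, which determines it up to sign.

The model consists of the pairs $(M,f)$ where $M\in\Mc_k$ and $f$ is a probability density on $M$ such that
\[
f\ge1/V,\qquad|f(x)-f(y)|\le L|x-y|.
\]
It contains the uniform density on every $M\in\Mc_k$. Since $M$ is unknown, an estimator is a function $\hat u:\R^D\to\R$ built from the sample. Its loss and the minimax risk are
\[
\mathcal L_q(\hat u,M)=\min_\pm\|\hat u\pm u_M\|_{L^q(M)},\qquad
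\mathcal R_{n,q}=\inf_{\hat u}\sup_{(M,f)}\E\,\mathcal L_q(\hat u,M).
\]

\textbf{Notations:} Integrals over a manifold are taken with respect to its volume. The letters $c,C$ denote positive constants that depend only on the parameters fixed above and may change between occurrences. We set
\[
b=n^{-1/d},\qquad h=\Big(\frac{\kappa\log n}{n}\Big)^{1/d},\qquad
\ell_n=\begin{cases}1&\text{if }d\ge3,\\ \sqrt{\log n}&\text{if }d=2,\end{cases}
\]
where $\kappa\ge1$ is a large constant. The sample size $n$ is always large enough. If $\mathrm{II}$ is the second fundamental form and $\nu$ is a normal vector, the symmetric operators $W_\nu$ and $S_\nu$ on the tangent space are defined by
\[
\langle W_\nu\xi,\xi'\rangle=\langle\nu,\mathrm{II}(\xi,\xi')\rangle,\qquad S_\nu=2W_\nu-(\tr W_\nu)I .
\]

\section{Main results}\label{sec:results}

\subsection{Estimators}

Let $M_0\in\Mc_k$ be a reference manifold with orthonormal eigenpairs $(\lambda_j,\phi_j)_{j\ge1}$. Write $\lambda_0=\lambda_k$ and $u_0=\phi_k$. For $t>0$ consider the smoothed reduced Green function
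\[
G_t(x,y)=\sum_{j\ne k}\frac{e^{-t(\lambda_j-\lambda_0)}}{\lambda_j-\lambda_0}\,\phi_j(x)\phi_j(y),
\]
and let $G_0$ be its limit off the diagonal as $t\to0$. Define $\Gamma_t(x,y)\in N_yM_0$ by
\begin{equation}\label{Gamma}
\langle\Gamma_t(x,y),\nu\rangle=-\langle S_\nu\nabla u_0(y),\nabla_yG_t(x,y)\rangle
+(\tr W_\nu)\,u_0(y)\Big(\tfrac12u_0(x)u_0(y)-\lambda_0G_t(x,y)\Big).
\end{equation}
For a normal vector field $e$ on $M_0$ put
\[
\V_te(x)=\int_{M_0}\langle\Gamma_t(x,y),e(y)\rangle\,dy .
\]

Take three disjoint index sets $I_1,I_2,I_3$, each of size $N=\lfloor n/3\rfloor$. Fix a sequence that is dense in $\Mc_k$ for the Hausdorff distance. The \emph{pilot} is the first term $M_0$ of this sequence such that
\begin{equation}\label{pilot}
\dist(X_i,M_0)\le b^\alpha\quad\text{for all }i\in I_1 .
\end{equation}
Such a term exists because $M\in\Mc_k$. Let $\pi:\R^D\to M_0$ be a measurable nearest point map and let $Y_i=\pi(X_i)$. Given a scale $s$ and weights $w_i$, we set
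\begin{equation}\label{estimator}
T(x)=\sum_{i\in I_2}w_i\,\langle\Gamma_{s^2}(x,Y_i),X_i-Y_i\rangle,\qquad
\hat u(z)=(u_0+T)(\pi(z)),
\end{equation}
and we clip $\hat u$ to $[-\log n,\log n]$. The weights compensate for the unknown density. We use two choices.

\medskip\noindent
\textbf{Estimator 1} (cell weights). Take $s=h$. Partition $M_0$ into the Euclidean Voronoi cells of a maximal $h$-separated subset. For a cell $\Omega$ let $n_\Omega=\#\{i\in I_2:Y_i\in\Omega\}$, and put $w_i=\vol(\Omega)/n_\Omega$ when $Y_i\in\Omega$.

\medskip\noindent
\textbf{Estimator 2} (nearest neighbour weights, after \cite{LQ}). Take $s=b$. For $y\in M_0$ let $\rho(y)$ be the geodesic distance from $y$ to $\{Y_i:i\in I_3\}$. Let $\omega(y)$ be the volume of the geodesic ball with centre $y$ and radius $\rho(y)$, and put $w_i=\omega(Y_i)$.

\begin{remark}
The pilot takes countably many values, so both estimators are measurable. We make no claim that \eqref{pilot} can be solved efficiently. It can be replaced by any reconstruction in $\Mc_k$ that satisfies the conclusions of Lemma \ref{lem:pilot}.
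\end{remark}

\subsection{Minimax rates}

\subsubsection{Upper bounds}

\begin{theorem}\label{thm:sup}
If $\kappa$ is large enough, Estimator 1 satisfies
\[
\sup_{(M,f)}\E\,\mathcal L_\infty(\hat u,M)\le C\,\ell_n\Big(\frac{\log n}{n}\Big)^{(\alpha+1)/d}.
\]
\end{theorem}

The proof is in Section \ref{sec:upper}. The supremum covers the sample points, so the bound also controls every entry of the vector $(u_M(X_i))_{i\le n}$, which is what a graph method estimates. The logarithm reflects the largest hole in the sample. It disappears under an integrated loss.

\begin{theorem}\label{thm:L2}
Estimator 2 satisfies
\[
\sup_{(M,f)}\E\,\mathcal L_2(\hat u,M)\le C\,\ell_n\,n^{-(\alpha+1)/d}.
\]
\end{theorem}

This is also proved in Section \ref{sec:upper}. For $\alpha=3$ the rate is already $n^{-4/d}$, to be compared with $n^{-3/d}$ for the manifold and with the graph rates quoted in the introduction. It can be faster than $n^{-1/2}$, because the points lie exactly on $M$.

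\subsubsection{Lower bounds}

We say that a manifold $M_0$ with simple $k$-th eigenvalue is \emph{non-degenerate} if
\[
S_\nu\nabla u_0(x_0)\ne0\quad\text{for some }x_0\in M_0\text{ and }\nu\in N_{x_0}M_0 .
\]
Appendix \ref{app:example} gives a $C^\infty$ example for all $d$, $D$ and $k$.

\begin{theorem}\label{thm:lower}
Let $M_0$ be a non-degenerate compact connected $C^\infty$ submanifold. Suppose that $r,\gamma$ are small enough and $L,V$ are large enough, depending on $M_0$ and $\alpha$. Then, with $c>0$ also depending on $M_0$,
\[
\mathcal R_{n,1}\ge c\,n^{-(\alpha+1)/d},\qquad
\mathcal R_{n,\infty}\ge c\Big(\frac{\log n}{n}\Big)^{(\alpha+1)/d}.
\]
Both bounds persist if $f$ is known to be uniform and $M$ is known to lie in a fixed $C^\alpha$ neighbourhood of $M_0$.
\end{theorem}

The proof is in Section \ref{sec:lower}. For $d\ge3$ and parameters as in Theorem \ref{thm:lower}, the three theorems give
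\[
\mathcal R_{n,q}\asymp n^{-(\alpha+1)/d}\quad(1\le q\le2),\qquad
\mathcal R_{n,\infty}\asymp\Big(\frac{\log n}{n}\Big)^{(\alpha+1)/d}.
\]

\begin{remark}
For $d=2$ a factor $\sqrt{\log n}$ separates the upper and lower bounds. We do not treat $2\le\alpha<3$. In that range the quadratic term in Theorem \ref{thm:perturb} below is no longer negligible and would have to be estimated too.
\end{remark}

\subsection{Perturbation result}

All three theorems rest on a pointwise expansion of $u_M$. Its main feature is that the linear term involves the displacement $e$ but not its derivative.

\begin{theorem}\label{thm:perturb}
Let $M_0\in\Mc_k$ and $M\in\Mc$. Suppose that $\Phi(y)=y+e(y)$ is a diffeomorphism from $M_0$ onto $M$, where $e$ is normal to $M_0$ and
\[
\|e\|_{C^{1,1}}\le C_0,\qquad\|e\|_\infty+\|de\|_\infty^2\le\varepsilon .
\]
There are $c,C>0$, also depending on $C_0$, such that the following holds if $\varepsilon\le c$. The eigenvalue $\lambda_k(M)$ is simple. For a suitable sign of $u_M$ we have $\|u_M\circ\Phi-u_0\|_\infty\le C\varepsilon$, and for all $x\in M_0$
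\begin{equation}\label{expansion}
\big|u_M(\Phi(x))-u_0(x)-\V_0e(x)\big|\le C\varepsilon^{7/5}+C\int_{M_0}\frac{|de(y)|^2}{|x-y|^{d-1}}\,dy .
\end{equation}
\end{theorem}

The proof is in Section \ref{sec:perturb}. We will have $|e|\le Ch^\alpha$ and $|de|\le Ch^{\alpha-1}$. The remainder is then $O(h^{7\alpha/5}+h^{2\alpha-2})$, which is $O(h^{\alpha+1})$ because $\alpha\ge3$.

\section{Main proofs}\label{sec:proofs}

\subsection{Lemmas \ref{lem:kernel} and \ref{lem:pilot}}

For a kernel $K(x,y)$ write $|K|_1=|K|+|\nabla_yK|$.

\begin{lemma}\label{lem:kernel}
Let $M_0\in\Mc_k$ and $0\le t\le1$.
\begin{enumerate}
\item $|G_t|_1+|\Gamma_t|\le C(\sqrt t+|x-y|)^{1-d}$.
\item The integral of $|\Gamma_t-\Gamma_0|$ in either variable is at most $C\sqrt t$, uniformly in the other.
\item If $t>0$, then $|\nabla_x\Gamma_t|\le Ct^{-(d+2)/2}$.
\item Let $g$ be a bounded function and $Z$ a bounded tangent field. Put
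\[
\F(\chi)=\int\big(g\chi-\langle Z,\nabla\chi\rangle\big),\qquad Q[g,Z](x)=\F(G_0(x,\cdot)).
\]
Then $Q[g,Z]$ is orthogonal to $u_0$, and its coefficient on $\phi_j$ is $\F(\phi_j)/(\lambda_j-\lambda_0)$ for $j\ne k$.
\end{enumerate}
\end{lemma}

With this notation, definition \eqref{Gamma} reads
\begin{equation}\label{V0}
\V_0e=Q\big[-\lambda_0(\tr W_e)u_0,\;S_e\nabla u_0\big]+\frac12\Big(\int(\tr W_e)u_0^2\Big)u_0 .
\end{equation}
Since $\vol(M_0\cap B(x,s))\le Cs^d$ and the diameter is bounded, we also have
\begin{equation}\label{integrals}
\int\frac{dy}{|x-y|^{d-1}}\le C,\qquad
\int\frac{dy}{(s+|x-y|)^{2d-2}}\le C\ell_n^2s^{2-d}\quad\text{for }s\in\{b,h\}.
\end{equation}

\begin{lemma}\label{lem:pilot}
Let $M_0$ be the pilot and let $\kappa$ be large. There is an event $\mathcal A$, determined by $(X_i)_{i\in I_1}$, with $\Pp(\mathcal A^c)\le Cn^{-\alpha-1}$, on which $\pi|_M$ is a diffeomorphism onto $M_0$. Its inverse $\Phi(y)=y+e(y)$ satisfies
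\[
\|e\|_\infty\le Ch^\alpha,\qquad\|de\|_\infty\le Ch^{\alpha-1},\qquad\|e\|_{C^{1,1}}\le C .
\]
Moreover,
\[
\E\Big[\mathbf 1_{\mathcal A}\int|e|^2\Big]\le Cb^{2\alpha},\qquad
\E\Big[\mathbf 1_{\mathcal A}\int|de|^4\Big]\le Cb^{4\alpha-4}.
\]
\end{lemma}

Lemma \ref{lem:pilot} is proved in Appendix \ref{app:geometry} and Lemma \ref{lem:kernel} in Appendix \ref{app:heat}.

\subsection{Proof of Theorem \ref{thm:perturb}}\label{sec:perturb}

Since $e$ is normal, $\langle de\,\xi,\xi'\rangle=-\langle W_e\xi,\xi'\rangle$ for tangent vectors $\xi,\xi'$. The metric of $M$, pulled back by $\Phi$, is therefore represented by
\[
\Xi=I-2W_e+(de)^*de .
\]
Write $\sqrt{\det\Xi}=1+\mu$ and $\sqrt{\det\Xi}\;\Xi^{-1}=I+A$. Pointwise on $M_0$,
\begin{equation}\label{metric}
|\mu+\tr W_e|+|A-S_e|\le C(|e|^2+|de|^2),\qquad|\mu|+|A|\le C\varepsilon .
\end{equation}
By the min--max principle, $|\lambda_j(M)-\lambda_j(M_0)|\le C\varepsilon$ for $j\le k+1$. In particular $\lambda=\lambda_k(M)$ is simple.

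Let $u=u_M\circ\Phi$. By \eqref{regularity} in Appendix \ref{app:heat} and the bound on $\|e\|_{C^{1,1}}$, both $u$ and $u_0$ are bounded in $C^{1,2/3}(M_0)$. We have $\int(1+\mu)u^2=1$, and for every test function $\chi$
\[
\int\big(\langle\nabla u,\nabla\chi\rangle-\lambda_0u\chi\big)
=\int\Big(\big[(\lambda-\lambda_0)u+\lambda\mu u\big]\chi-\langle A\nabla u,\nabla\chi\rangle\Big).
\]
Decompose $u=c_0u_0+w$ with $w\perp u_0$, and choose the sign of $u_M$ so that $c_0\ge0$. Take $\chi=\phi_j$ and apply Lemma \ref{lem:kernel}(4). Since $Q[u_0,0]=0$, this gives
\begin{equation}\label{exact}
w=Q\big[(\lambda-\lambda_0)(u-u_0)+\lambda\mu u,\;A\nabla u\big].
\end{equation}
By Lemma \ref{lem:kernel}(1) and \eqref{integrals}, $\|w\|_\infty\le C\varepsilon$. The normalization reads
\[
c_0^2=1-\int w^2-\int\mu u^2 .
\]
Hence $c_0=1+O(\varepsilon)$ and $\|u-u_0\|_\infty\le C\varepsilon$. Substituting this back and using \eqref{metric},
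\begin{equation}\label{c0}
c_0=1+\frac12\int(\tr W_e)u_0^2+O\Big(\varepsilon^2+\int|de|^2\Big).
\end{equation}

For small $s>0$, a difference quotient over a distance $s$ gives
\[
\|\nabla(u-u_0)\|_\infty\le C(\varepsilon/s+s^{2/3}).
\]
With $s=\varepsilon^{3/5}$ the right side is $C\varepsilon^{2/5}$. Combining this with \eqref{metric}, we obtain pointwise
\begin{align*}
\big|(\lambda-\lambda_0)(u-u_0)+\lambda\mu u+\lambda_0(\tr W_e)u_0\big|&\le C(\varepsilon^2+|de|^2),\\
\big|A\nabla u-S_e\nabla u_0\big|&\le C(\varepsilon^{7/5}+|de|^2).
\end{align*}
Now compare \eqref{exact} and \eqref{c0} with \eqref{V0}, and apply Lemma \ref{lem:kernel}(1) to the differences. The term $\int|de|^2$ is absorbed because $|x-y|\le C$. This proves \eqref{expansion}.\qed

\subsection{Proof of Theorems \ref{thm:sup} and \ref{thm:L2}}\label{sec:upper}

Since $\|u_M\|_\infty\le C$, clipping does not increase the error, and the loss never exceeds $C\log n$. Events of probability $O(n^{-\alpha-1})$ can therefore be discarded. We condition on the first subsample and assume that $\mathcal A$ holds.

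For $i\in I_2\cup I_3$ we then have $X_i-Y_i=e(Y_i)$. These $Y_i$ are independent, with density $\tilde f=(1+\mu)f\circ\Phi$ on $M_0$. By \eqref{metric},
\begin{equation}\label{density}
c\le\tilde f\le C,\qquad|\tilde f(y)-\tilde f(y')|\le C(|y-y'|+h^\alpha).
\end{equation}
Let $\mathcal E=u_0+\V_0e-u_M\circ\Phi$, with the sign given by Theorem \ref{thm:perturb}. Before clipping,
\begin{equation}\label{decomp}
(\hat u-u_M)\circ\Phi=(T-\V_{s^2}e)+(\V_{s^2}-\V_0)e+\mathcal E .
\end{equation}
We write $F_x(y)=\langle\Gamma_{s^2}(x,y),e(y)\rangle$ in this section, so that $\V_{s^2}e(x)=\int F_x$.

\medskip\noindent
\emph{Proof of Theorem \ref{thm:sup}.} Here $s=h$. By Theorem \ref{thm:perturb} and Lemma \ref{lem:kernel}(2), the last two terms of \eqref{decomp} are uniformly $O(h^{\alpha+1})$. It remains to bound the first.

There are at most $Ch^{-d}$ cells. Each has diameter at most $2h$ and volume between $ch^d$ and $Ch^d$. If $\kappa$ is large, Chernoff's bound shows that $n_\Omega\ge cnh^d$ for all cells, except with probability $Cn^{-\alpha-1}$. Condition further on the cell of each $Y_i$, $i\in I_2$, and assume these inequalities. Then $w_i\le C/n$. The $Y_i$ remain independent, with density $\tilde f/\int_\Omega\tilde f$ on their cells. By \eqref{density}, this density equals $(1+O(h))/\vol(\Omega)$. The conditional mean $\bar T(x)$ of $T(x)$ thus satisfies
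\[
|\bar T(x)-\V_{h^2}e(x)|\le Ch\int|F_x|\le Ch^{\alpha+1}.
\]

The quantity $h+|x-y|$ varies by a bounded factor when $y$ ranges over a cell. By Lemma \ref{lem:kernel}(1) and \eqref{integrals}, the squared bounds on the summands of $T(x)$ add up to at most
\[
\frac Cn\sum_\Omega\vol(\Omega)\sup_\Omega F_x^2
\le\frac{Ch^{2\alpha}}n\int\frac{dy}{(h+|x-y|)^{2d-2}}
\le\frac{C\ell_n^2h^{2\alpha+2}}{\log n}.
\]
Hoeffding's inequality gives, for every $K>0$,
\[
\Pp\big(|T(x)-\bar T(x)|>K\ell_nh^{\alpha+1}\big)\le2n^{-cK^2}.
\]
Apply this on an $h^{d+3}$-net of $M_0$, which has at most $Cn^{d+3}$ points, and take $K$ large. By Lemma \ref{lem:kernel}(3) and $\sum_iw_i=\vol(M_0)$, the functions $T$ and $\bar T$ are Lipschitz with constant $Ch^{\alpha-d-2}$. The bound therefore extends from the net to all of $M_0$, at an extra cost $Ch^{\alpha+1}$.\qed

\medskip\noindent
\emph{Proof of Theorem \ref{thm:L2}.} Here $s=b$. The Jacobian of $\Phi$ is bounded, so it suffices to estimate \eqref{decomp} in $L^2(M_0)$. Schur's test, applied with Lemma \ref{lem:kernel}(2) and with \eqref{expansion}, gives
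\begin{equation}\label{L2rest}
\|(\V_{b^2}-\V_0)e\|_2\le Cb\|e\|_2,\qquad
\|\mathcal E\|_2\le Ch^{7\alpha/5}+C\big\||de|^2\big\|_2 .
\end{equation}

We next compute the bias of $T$. Geodesic spheres have zero volume. The $\tilde f$-probability $U$ of the geodesic ball with centre $y$ and radius $\rho(y)$ is therefore a $\mathrm{Beta}(1,N)$ variable. Let $\omega_2(y)$ be the volume of the ball that reaches the second nearest point. Its $\tilde f$-probability is $\mathrm{Beta}(2,N-1)$. By \eqref{density} and the lower bound on the volume of balls,
\begin{equation}\label{nn}
\omega\le\omega_2,\qquad\E\,\omega_2(y)^4\le Cn^{-4},\qquad\Pp(\rho(y)\ge t)\le e^{-cnt^d}\quad(t>0).
\end{equation}
Also $|\tilde f(y)\omega(y)-U|\le C(\rho(y)+h^\alpha)\omega(y)$. Since $\E U=1/(N+1)$ and $h^\alpha\le b$, it follows that
\[
\big|N\tilde f(y)\,\E\,\omega(y)-1\big|\le Cb .
\]
As $\E T(x)=\int N\tilde f\,(\E\omega)F_x$, Schur's test yields
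\begin{equation}\label{L2bias}
\|\E T-\V_{b^2}e\|_2\le Cb\|e\|_2 .
\end{equation}

We claim that
\begin{equation}\label{L2var}
\Var T(x)\le\frac Cn\int F_x^2 .
\end{equation}
Given the third subsample, $T(x)$ is a sum of $N$ independent terms. By \eqref{nn}, its expected conditional variance is at most $CN\int(\E\omega^2)F_x^2\le Cn^{-1}\int F_x^2$. Its conditional mean is $\Psi=N\int\omega F_x\tilde f$.

Deleting one point of the third subsample changes $\omega(y)$ only if that point is the nearest to $y$, and then by at most $\omega_2(y)$. Write $y\sim y'$ when $y$ and $y'$ have the same nearest point. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} gives
\[
\Var\Psi\le CN^2\iint\E\big[\mathbf 1_{y\sim y'}\,\omega_2(y)\omega_2(y')\big]\,|F_x(y)F_x(y')|\,dy\,dy' .
\]
If $y\sim y'$, then $\rho(y)$ or $\rho(y')$ is at least $|y-y'|/2$. By \eqref{nn} and H\"older's inequality, the expectation above is at most $Cn^{-2}e^{-cn|y-y'|^d}$. The exponential factor has integral at most $C/n$ in either variable. Hence $\Var\Psi\le Cn^{-1}\int F_x^2$, and \eqref{L2var} follows.

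Integrating \eqref{L2var} in $x$ and using \eqref{integrals},
\[
\E\|T-\E T\|_2^2\le\frac Cn\,\ell_n^2b^{2-d}\|e\|_2^2=C\ell_n^2b^2\|e\|_2^2 .
\]
Together with \eqref{L2rest} and \eqref{L2bias}, this bounds the conditional risk by
\[
C\Big(\ell_nb\|e\|_2+h^{7\alpha/5}+\big\||de|^2\big\|_2\Big).
\]
By Lemma \ref{lem:pilot}, the expectation of this quantity on $\mathcal A$ is at most $C(\ell_nb^{\alpha+1}+h^{7\alpha/5}+b^{2\alpha-2})$. Finally $7\alpha/5>\alpha+1$ and $2\alpha-2\ge\alpha+1$.\qed

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

We place many small bumps on $M_0$. The sign of a bump that contains no sample point cannot be guessed, yet it affects the eigenfunction around the bump. In this section $M_0$ is the manifold of the theorem, and constants may depend on it. The scale $s$ will be either $n^{-1/d}$ or $(\kappa'\log n/n)^{1/d}$ with $\kappa'$ small.

\medskip\noindent
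\emph{The hypotheses.} Choose a small open set $U\subset M_0$ and a smooth unit normal field $\nu$ on $U$ such that $\beta=S_\nu\nabla u_0$ satisfies $|\beta|\ge c$ on $U$. We also require that $u_0$ does not vanish identically on $O=M_0\setminus\overline U$. Take $J\ge cs^{-d}$ points $x_j$ whose geodesic balls of radius $3s$ are disjoint and contained in $U$. Let $B_j$ be the geodesic ball of radius $s$ about $x_j$, and let $A_j$ be the annulus between the radii $s$ and $2s$.

Fix a smooth function $\theta\ge0$ on $\R^d$, not identically zero, with support in the open unit ball. Let $v$ denote normal coordinates at $x_j$. For a constant $a\in(0,1]$, set
\[
e_j=as^\alpha\theta(v/s)\,\nu,\qquad e_\sigma=\sum_j\sigma_je_j\quad(\sigma\in\{-1,1\}^J).
\]
Let $M_\sigma$ be the image of $M_0$ under $\Phi_\sigma=\mathrm{id}+e_\sigma$. We have $\|e_\sigma\|_{C^\alpha}\le Ca$ and $\|e_\sigma\|_{C^1}\to0$. The $M_\sigma$ are thus embedded and have graph charts of uniform size and $C^\alpha$ norm. Their volumes and eigenvalues converge to those of $M_0$. They belong to $\Mc_k$ under the assumptions of the theorem, and to any prescribed $C^\alpha$ neighbourhood of $M_0$ if $a$ is small. All of them contain $O$ and the annuli $A_j$.

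Let $u_\sigma$ be the eigenfunction of $M_\sigma$, with the sign given by Theorem \ref{thm:perturb}. That theorem yields
\begin{equation}\label{lowerexp}
\|u_\sigma\circ\Phi_\sigma-u_0-\V_0e_\sigma\|_\infty\le Ca^{7/5}s^{\alpha+1},
\end{equation}
where $C$ does not depend on $a$.

\medskip\noindent
\emph{Separation.} Put $w_j=\V_0e_j$. By Lemma \ref{lem:kernel}(1), $\|w_j\|_\infty\le Cas^{\alpha+1}$. Let $\F$ be the functional of Lemma \ref{lem:kernel}(4) with
\[
g=-\lambda_0(\tr W_{e_j})u_0,\qquad Z=as^\alpha\theta(v/s)\beta .
\]
By \eqref{V0}, every smooth function $\chi$ satisfies
\begin{equation}\label{test}
\int w_j(\Delta-\lambda_0)\chi=\F(\chi)-\F(u_0)\int\chi u_0 .
\end{equation}
Take $\chi=\langle\beta(x_j),v\rangle\,\zeta(|v|/s)$, where $\zeta$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Then $|\chi|\le Cs$. On $B_j$ we have $|\Delta\chi|\le C$ and $\langle\beta,\nabla\chi\rangle\ge c$, while $|\Delta\chi|\le C/s$ on $A_j$.

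On the right of \eqref{test}, the term $\int\langle Z,\nabla\chi\rangle$ is at least $cas^{\alpha+d}$, and the other terms are $O(as^{\alpha+d+1})$. The left side is at most
\[
\frac Cs\int_{A_j}|w_j|+Cas^{\alpha+d+1}
\]
in absolute value. Hence $\int_{A_j}|w_j|\ge cas^{\alpha+d+1}$ for small $s$, with $c$ independent of $a$.

Let $\sigma^j$ be $\sigma$ with its $j$-th sign reversed. Then $\V_0e_\sigma-\V_0e_{\sigma^j}=2\sigma_jw_j$. We now fix $a$ small enough that the error in \eqref{lowerexp} is dominated, and conclude that
\begin{equation}\label{separation}
\int_{A_j}|u_\sigma-u_{\sigma^j}|\ge cs^{\alpha+d+1}\quad\text{for all }\sigma\text{ and }j .
\end{equation}

\medskip\noindent
\emph{Removing the sign.} Given an estimator, multiply it by $\pm1$ so that $\int_O\hat u\operatorname{sgn}u_0\ge0$. Since $u_\sigma\to u_0$ uniformly on $O$, we then have $\|\hat u+u_\sigma\|_q\ge c$. Thus
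\[
\|\hat u-u_\sigma\|_q\le\|\hat u+u_\sigma\|_q+C\le C\|\hat u+u_\sigma\|_q .
\]
It is therefore enough to bound the risk for the loss $\|\hat u-u_\sigma\|_{L^q(M_\sigma)}$.

\medskip\noindent
\emph{Testing.} Let $\Pp_\sigma$ be the law of a uniform sample on $M_\sigma$. Let $\overline\Pp$ and $\overline\E$ include an average over $\sigma$. Denote by $E_j$ the event that no sample point projects into $B_j$.

The manifolds $M_\sigma$ and $M_{\sigma^j}$ coincide except above $B_j$, and their volumes differ by $O(s^{\alpha+d})$. The restrictions of $\Pp_\sigma$ and $\Pp_{\sigma^j}$ to $E_j$ are therefore proportional. Their ratio is $(1+O(s^{\alpha+d}))^n$, which lies in $[1/2,2]$ because $ns^{\alpha+d}\to0$. As in Assouad's lemma \cite{Tsy}, pair $\sigma$ with $\sigma^j$ and use \eqref{separation}. For every event $E_j'\subset E_j$ defined from the sample alone, this gives
\begin{equation}\label{assouad}
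\overline\E\Big[\mathbf 1_{E_j'}\int_{A_j}|\hat u-u_\sigma|\Big]\ge cs^{\alpha+d+1}\,\overline\Pp(E_j') .
\end{equation}

For the $L^1$ risk take $s=n^{-1/d}$ and $E_j'=E_j$. Then $\Pp_\sigma(E_j)\ge(1-Cs^d)^n\ge c$. Summing \eqref{assouad} over the $J$ disjoint annuli gives $\mathcal R_{n,1}\ge cs^{\alpha+1}$.

For the supremum norm take $s=(\kappa'\log n/n)^{1/d}$, and let $E_j'=E_j\setminus\bigcup_{i<j}E_i$. These events are disjoint and $\vol(A_j)\le Cs^d$, so \eqref{assouad} gives
\[
\mathcal R_{n,\infty}\ge cs^{\alpha+1}\,\overline\Pp\Big(\bigcup_jE_j\Big).
\]
Under $\Pp_\sigma$, the variable $\sum_j\mathbf 1_{E_j}$ has mean at least $cs^{-d}(1-Cs^d)^n$. This tends to infinity if $\kappa'$ is small. The events $E_j$ are pairwise negatively correlated, since $1-p-p'\le(1-p)(1-p')$. The variance is therefore at most the mean, and Chebyshev's inequality shows that $\Pp_\sigma(\bigcup_jE_j)\to1$ uniformly in $\sigma$.\qed

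\appendix

\section{Regularity of the manifolds and accuracy of the pilot}\label{app:geometry}

Let $M\in\Mc$. In the graph charts, restricted to a radius $c$, the metric is uniformly elliptic and bounded in $C^{1,1}$. Euclidean and geodesic balls of radius $s\le c$ thus have volume comparable to $s^d$. Since $M$ is connected and $\vol(M)\le V$, its geodesic diameter is bounded.

For $x,y\in M$ the charts also give
\begin{equation}\label{reach}
\dist(y-x,T_xM)\le C|y-x|^2 .
\end{equation}
By Federer's criterion \cite[Theorem 4.18]{Fed}, $M$ has reach at least $c$. The normal spaces depend on the base point in a $C^{1,1}$ way. The nearest point map $\pi$ is therefore bounded in $C^{1,1}$ on a tube of width $c$. Its differential there is $d\pi(z)=(I-W_{z-\pi(z)})^{-1}P$, where $P$ is the orthogonal projection onto $T_{\pi(z)}M$.

\medskip\noindent
\emph{Proof of Lemma \ref{lem:pilot}.} We use a norming set argument, as in \cite[Chapter 3]{Wen}. By equivalence of norms and scaling, there is $K\ge1$ such that every $\R^D$-valued polynomial $P$ on $\R^d$ of degree less than $\alpha$ satisfies
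\begin{equation}\label{norming}
\sup_{|v|\le2Ks}|dP(v)|\le\frac1{2s}\sup_{|v|\le Ks}|P(v)|\quad\text{for all }s>0 .
\end{equation}

Let $\mathcal X=\{X_i:i\in I_1\}$, and let $\mathcal A$ be the event that every point of $M$ is within $h$ of $\mathcal X$. Cover $M$ by $Ch^{-d}$ balls of radius $h/2$ centred on $M$. This gives $\Pp(\mathcal A^c)\le Ch^{-d}e^{-cnh^d}$, which is at most $Cn^{-\alpha-1}$ for large $\kappa$.

For $x\in M$, let $R(x)$ be the least $s\in\{b,2b,4b,\dots\}$ such that every point of $M\cap B(x,2Ks)$ is within $s$ of $\mathcal X$. On $\mathcal A$ we have $R\le2h$. The same covering argument, now with boundedly many balls, gives $\Pp(R(x)>s)\le Ce^{-cns^d}$ for such $s\le2h$. Consequently, for each fixed $m>0$,
\begin{equation}\label{moments}
\E[\mathbf 1_{\mathcal A}R(x)^m]\le C_mb^m .
\end{equation}

Assume $\mathcal A$, fix $x\in M$ and put $s=R(x)$. By \eqref{pilot} there is $y\in M_0$ with $|x-y|\le2s$. Let $F^0_y$ be the graph map of $M_0$ at $y$. Let $P_T$ and $P_N$ be the projections onto $T_yM_0$ and $N_yM_0$, and define
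\[
\Theta(z)=P_N(z-y)-F^0_y(P_T(z-y)).
\]
Near $y$, the map $\Theta$ is bounded in $C^\alpha$ and satisfies
\[
\dist(z,M_0)\le|\Theta(z)|\le C\dist(z,M_0).
\]

Let $F_x$ be the graph map of $M$ at $x$. Put $\psi(v)=\Theta(x+v+F_x(v))$ for $v\in T_xM$, and let $P$ be the Taylor polynomial of $\psi$ at $0$ of degree $\lceil\alpha\rceil-1$. Then $|\psi-P|\le Cs^\alpha$ for $|v|\le2Ks$. Every $v$ with $|v|\le Ks$ is within $s$ of the coordinate $v'$ of a point of $\mathcal X$. By \eqref{pilot}, $|\psi(v')|\le Cb^\alpha$, so $|P(v')|\le Cs^\alpha$. Now \eqref{norming} gives
\[
\sup_{|v|\le Ks}|P|\le Cs^\alpha+\tfrac12\sup_{|v|\le Ks}|P| .
\]
It follows that $|\psi(0)|\le Cs^\alpha$ and $|d\psi(0)|\le Cs^{\alpha-1}$.

The first of these bounds says that $|x-\pi(x)|\le Cs^\alpha$. Let $\xi\in T_xM$ be a unit vector. The second bound then gives $|d\Theta(\pi(x))\xi|\le Cs^{\alpha-1}$. The map $d\Theta(\pi(x))$ is a projection with kernel $T_{\pi(x)}M_0$. Using also the formula for $d\pi$, we obtain
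\begin{equation}\label{angle}
\dist(\xi,T_{\pi(x)}M_0)+|d\pi(x)\xi-\xi|\le CR(x)^{\alpha-1}.
\end{equation}
So $\pi|_M$ is a local diffeomorphism. It is onto, because $M$ is compact and $M_0$ is connected.

Suppose that $\pi(x)=\pi(x')$ for two distinct points of $M$. The chord $x'-x$ is then orthogonal to $T_{\pi(x)}M_0$ and has length at most $Ch^\alpha$. By \eqref{reach} and \eqref{angle}, its direction is also within $Ch^{\alpha-1}$ of $T_{\pi(x)}M_0$. This is impossible for small $h$.

Hence $\pi|_M$ has an inverse $\mathrm{id}+e$. It is bounded in $C^{1,1}$ by the inverse function theorem, and
\[
|e(\pi(x))|\le CR(x)^\alpha,\qquad|de(\pi(x))|\le CR(x)^{\alpha-1}.
\]
The uniform bounds follow from $R\le2h$. For the moment bounds, change variables from $M_0$ to $M$ and apply \eqref{moments}.\qed

\section{Heat kernel bounds and proof of Lemma \ref{lem:kernel}}\label{app:heat}

Let $p_t$ be the heat kernel of a manifold in $\Mc$. We use the classical estimate
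\begin{equation}\label{heat}
p_t(x,y)+\sqrt t\,|\nabla_yp_t(x,y)|\le Ct^{-d/2}e^{-c|x-y|^2/t}\qquad(0<t\le1).
\end{equation}
Its constants are uniform over $\Mc$ for the following reasons. A partition of unity subordinate to the graph charts gives the Nash inequality
\[
\|g\|_2^{2+4/d}\le C\big(\|\nabla g\|_2^2+\|g\|_2^2\big)\|g\|_1^{4/d},
\]
which implies the Gaussian bound on $p_t$ for $t\le2$ \cite[Chapter 4]{SC}. In the charts, the heat equation has uniformly Lipschitz coefficients. The interior Schauder estimate on parabolic cylinders of size $c\sqrt t$ \cite[Chapter IV]{LSU} then gives the gradient bound.

Testing with $k+1$ disjoint bumps in one chart shows that $\lambda_{k+1}(M)\le C$. The identity $u_M=e^{\lambda_k(M)}e^{-\Delta}u_M$ and \eqref{heat} then bound $\|u_M\|_\infty$. Interior elliptic regularity \cite[Theorem 8.32]{GT} upgrades this to
\begin{equation}\label{regularity}
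\|u_M\|_{C^{1,2/3}(M)}\le C .
\end{equation}

\medskip\noindent
\emph{Proof of Lemma \ref{lem:kernel}.} Let $\mathsf R$ be the operator on $L^2(M_0)$ with $\mathsf R\phi_k=0$ and $\mathsf R\phi_j=\phi_j/(\lambda_j-\lambda_0)$ for $j\ne k$. Its norm is at most $1/\gamma$. For $t>0$,
\[
G_t(x,y)=e^{\lambda_0t}\big\langle p_{t/2}(x,\cdot),\mathsf R\,p_{t/2}(y,\cdot)\big\rangle .
\]
By \eqref{heat}, the $L^2$ norms of $p_{t/2}(x,\cdot)$ and of its gradient in $x$ are at most $Ct^{-(d+2)/4}$. Hence $|G_1|_1\le C$ and $|\nabla_xG_t|_1\le Ct^{-(d+2)/2}$. Together with \eqref{Gamma} and \eqref{regularity}, this proves (3).

Differentiating the series for $G_t$ in $t$ gives
\[
G_t(x,y)=G_1(x,y)+\int_t^1\big(e^{\lambda_0\tau}p_\tau(x,y)-u_0(x)u_0(y)\big)\,d\tau .
\]
Off the diagonal, this formula and its $y$-gradient extend to $t=0$. Part (1) follows from \eqref{heat}, the bound on the diameter, and the inequality
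\[
\int_t^1\tau^{-(d+1)/2}e^{-c|x-y|^2/\tau}\,d\tau\le C(\sqrt t+|x-y|)^{1-d},
\]
which holds for $d\ge2$.

By \eqref{heat}, the integral of $|p_\tau|_1$ in either variable is at most $C\tau^{-1/2}$. The integral of $|G_t-G_0|_1$ in either variable is therefore at most $C\sqrt t$. This proves (2). It also shows that $\F(G_t(x,\cdot))\to Q[g,Z](x)$ uniformly in $x$.

For $t>0$, the function $x\mapsto\F(G_t(x,\cdot))$ is orthogonal to $u_0$. For $j\ne k$, its coefficient on $\phi_j$ is $e^{-t(\lambda_j-\lambda_0)}\F(\phi_j)/(\lambda_j-\lambda_0)$. Letting $t\to0$ proves (4).\qed

\section{A non-degenerate manifold}\label{app:example}

Let $M_0\subset\R^{d+1}\subset\R^D$ be a smooth closed convex hypersurface of revolution. Choose it to contain the cylinder $[0,1]\times\delta\,\mathbb S^{d-1}$ and to have all its parallels of radius at most $\delta$.

A function orthogonal to the rotation invariant functions has Rayleigh quotient at least $(d-1)/\delta^2$. On the other hand, Dirichlet test functions on $[0,1]$ show that the first $k+1$ invariant eigenvalues are at most $\pi^2(k+1)^2$. For small $\delta$, every eigenfunction with eigenvalue at most $\lambda_{k+1}(M_0)$ is therefore invariant.

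Invariant eigenfunctions solve a second order differential equation along the meridian. The weighted Wronskian of two of them with the same eigenvalue is constant and vanishes at the poles. They are thus proportional, and $\lambda_k(M_0)$ is simple.

On the cylinder, $u_0$ solves $u_0''=-\lambda_0u_0$ with $\lambda_0>0$. It is not identically zero there, by uniqueness for the differential equation. So $\nabla u_0$ is nonzero at some interior point of the cylinder, and it points along the axis. Let $\nu$ be the inward unit normal in $\R^{d+1}$. Then $W_\nu$ annihilates the axial direction and has trace $(d-1)/\delta$. At that point,
\[
S_\nu\nabla u_0=-\frac{d-1}{\delta}\,\nabla u_0\ne0 .
\]

\end{document}
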